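\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\begin{center}\large\bf Birational automorphisms of factorial quartic\\ three-folds with $cA_1$ singularities\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
Let $V\subset\PP^4$ be a factorial quartic whose singularities are isolated double points of rank at least 3. We attach birational involutions to singular points of $V$, to certain lines and to conics through five singular points, and we find all relations between them, with no assumption of general position. Under one explicit condition on lines, which is empty for singularities of types $A_1$ and $A_2$, these involutions and $\Aut V$ generate $\Bir V$. The involutions attached to conics are new, and they are needed already for nodal quartics. An example shows that the condition on lines cannot be dropped.

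Bibliography: 14 items.
\end{quote}

\section*{Introduction}

{\bf 0.1. The main result.} Pukhlikov \cite{P3} studied a general complex quartic three-fold with one singular point of type $A_3$, or with two singular points of types $A_2$ and $A_1$. He proved that it is factorial and birationally rigid, and that its group of birational self-maps is, up to a finite group, a free product of 25, respectively 50, groups of order two.

We extend the description of the group to quartics with any number of singular points, in special position as well. Throughout, $V=\{F=0\}\subset\PP^4$ is a {\it factorial} quartic over $\CC$ with only isolated $cA_1$ points. Each singular point is thus of some type $A_k$, that is, in analytic coordinates it is given by
\begin{equation}\label{normal}
x'y'+z'^2+t'^{k+1}=0.
\end{equation}

{\bf 0.2. Points, lines and conics.} Put a singular point $p$ at $(1:0:0:0:0)$, so that $F=x_0^2q_2+x_0q_3+q_4$. We call $p$ an {\it Eckardt point} if $q_2$ divides $q_3$. If $q_2$ has rank 3, the singular line of the cone $\{q_2=0\}$ is the {\it vertex line} of $p$. It can lie on $V$ only if $k\geqslant3$.

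For a smooth curve $B\subset V$ let $\delta_p(B)$ be the least order at $p$ of the partial derivatives of $F$ restricted to $B$, and let $\delta(B)=\sum_p\delta_p(B)$. Thus $\delta(B)$ counts the singular points of $V$ on $B$ with multiplicities. For a line it is at most 3. There are three kinds of {\it centres} $c$, each with an involution $\tau_c\in\Bir V$.

(1) {\it Singular points that are not Eckardt points.} Here $\tau_p$ is the Galois involution of the projection from $p$.

(2) {\it Lines $L\subset V$ with $\delta(L)\in\{1,2\}$ that contain no Eckardt point.} Let $p,p'$ be the singular points on $L$, where $p=p'$ if there is only one. A general plane through $L$ cuts out $L$ and a smooth cubic curve. On this cubic $\tau_L$ is the map $x\mapsto p+p'-x$.

(3) {\it Smooth conics $C\subset V$ with $\delta(C)=5$.} The plane $\{y=z=0\}$ of $C$ cuts out $2C$ on $V$, since otherwise $\delta(C)\leqslant4$. Hence $dF|_C=\varphi\cdot(u\,dy+v\,dz)$, where $\varphi$ is a form of degree 5 on $C\cong\PP^1$ and $u,v$ are independent linear forms. So the hyperplane section $\{z=\lambda y\}$ has a double point at the zero $c(\lambda)\in C$ of $u+\lambda v$. On this section $\tau_C$ is the Galois involution of the projection from $c(\lambda)$.

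A {\it triple} is a set of three distinct centres which are either three collinear points, or two points and the line through them. Let $B(V)\subset\Bir V$ be the subgroup generated by all the $\tau_c$. It is normalized by $\Aut V$, because $g\tau_cg^{-1}=\tau_{g(c)}$.\medskip

{\bf 0.3. Generators and relations.} The first theorem needs no further hypothesis.

{\bf Theorem 0.1.} {\it There are finitely many centres, $B(V)\cap\Aut V=\{1\}$, and}
$$
B(V)=\bigl\langle\,\tau_c\ \big|\ \tau_c^2=1\mbox{ \it for each centre},\ \ (\tau_a\tau_b\tau_c)^2=1\mbox{ \it for each triple}\,\bigr\rangle .
$$

The second theorem uses the following condition.

\begin{itemize}
\item[$(*)$] If $V$ contains the vertex line $L$ of a point $p$, then $p$ is of type $A_3$ or $A_4$, and no other line $L'\subset V$ with $\delta(L')\geqslant2$ meets $L\setminus\{p\}$.
\end{itemize}

{\bf Theorem 0.2.} {\it Assume $(*)$. Then every mobile linear system on $V$ is transformed by some element of $B(V)$ into a system without maximal singularities. Consequently $V$ is birationally rigid and}
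$$
\Bir V=B(V)\rtimes\Aut V .
$$

{\bf Corollary 0.1.} {\it Assume $(*)$. Then $\Bir V$ is finitely presented. It is virtually free if there are no triples, and it contains $\ZZ^2$ otherwise.}

{\bf Remark 0.1.} Condition $(*)$ holds if all singular points are of type $A_1$ or $A_2$. It also holds if there is just one singular point, of type $A_3$ or $A_4$. So it covers both families of \cite{P3} with all conditions of general position removed (the proof of factoriality in \cite[\S1]{P3} uses only the types of the singular points). In the first family $B(V)$ is always a free product of groups of order two. In the second family there is at most one further relation, coming from the line through the two singular points.

Neither the conics nor condition $(*)$ can be omitted.

{\bf Theorem 0.3.} (i) {\it There is a factorial quartic whose only singularities are five nodes and for which $\Bir V$ is not generated by $\Aut V$ and the involutions of points and lines.}

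(ii) {\it There is a factorial quartic with singularities $A_3+2A_1$ for which $\Bir V\neq B(V)\rtimes\Aut V$.}

When $(*)$ fails, we do not determine the whole group $\Bir V$, nor whether $V$ is rigid.\medskip

{\bf 0.4. The structure of the paper.} The action of the involutions on linear systems is computed in \S1. In \S2 we give a numerical test on a general hyperplane section through a plane, which also works for non-reduced plane sections. In \S3 we show that maximal points and curves are centres. In \S4 we find the pairs of centres that can be maximal together and deduce Theorem 0.1. Theorem 0.2 is proved in \S5, the only section that uses $(*)$. The two examples are in \S6.\medskip

{\bf 0.5. Earlier work.} Smooth quartics were treated in \cite{IM}, a general quartic with one node in \cite{P1}, and a general quartic with one $A_2$ point in \cite{P2}. Rigidity of factorial quartics with $cA_1$ points was conjectured in \cite{CM}. See \cite{KOPP} for other Fano three-folds with such points.

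For factorial nodal quartics, rigidity is due to Mella \cite{Me}. The relations between the involutions of points and lines on them were found by Shramov \cite{Sh}, following Manin's work on cubic surfaces \cite{Ma}. This is the closest predecessor of Theorem 0.1. The involutions (1) and (2), the triple relation, the role of Eckardt points and the use of semi-definite intersection forms on hyperplane sections are all taken from these papers.

Theorem 0.3(i) corrects one point in them. According to \cite[Theorem 17 of the arXiv version]{Me}, the centre of a maximal singularity is always a point or a line, and \cite[Theorem 1.2]{Sh} records the resulting list of generators. The conics (3) are missing from both statements. The rigidity theorem of \cite{Me} remains true, by Theorem 0.2.

\section{The involutions}

This section describes how $\tau_c$ changes the degree and the multiplicities of a linear system.\medskip

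{\bf 1.1. Preliminary remarks.} By factoriality every surface on $V$ is cut out by a hypersurface. In particular $V$ contains no plane, and its hyperplane sections are irreducible and reduced. Their class is denoted by $H$. At a singular point the form $q_2$ has rank at least 3, so it vanishes on no hyperplane.

Let $\Sigma\subset|nH|$ be a mobile linear system, $n=n[\Sigma]$, and let $D\in\Sigma$ be general. For a point or an irreducible curve $c\subset V$ let $E_c$ be the exceptional divisor of the blow-up of its generic point. Put
$$
m_c=\ord_{E_c}\Sigma,\qquad \xi_c=\xi_c(\Sigma)=n-m_c .
$$
For a point $p$, the equation of $D$ lies in the $m_p$-th power of the maximal ideal. A singular point or a curve $c$ is {\it maximal} if $\xi_c<0$. More generally, a {\it maximal singularity} is a divisor $E$ over $V$ with $\ord_E\Sigma>n\,a(E)$, where $a(E)$ is the discrepancy.

By (\ref{normal}), $\delta_p(B)$ is the least order of $x',y',z'$ on $B$. Hence $\delta_p(B)\leqslant(k+1)/2$, and $\delta_p(B)\geqslant2$ only if $B$ is tangent to the vertex line of $p$.

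Let $B\subset V$ be a smooth rational curve of degree $d$, cut out as a scheme by hypersurfaces of degree $\rho$. Blow up, one after another, the singular points on $B$ and on its strict transforms; there are $\delta=\delta(B)$ of them. Then blow up the strict transform of $B$. We obtain a terminal three-fold $Z_B$ with total exceptional classes $E_1,\dots,E_\delta,E_B$, and the class $N=\rho H-\sum E_i-E_B$ is free. We have
$$
E_i^3=2,\quad HE_B^2=-d,\quad E_iE_B^2=-1,\quad E_B^3=2+\delta-d .
$$
If the strict transform of $\Sigma$ has class $M=nH-\sum m_iE_i-m_BE_B$, then
\begin{equation}\label{self}
\begin{aligned}
0\leqslant M^2N&=4\rho n^2-2dnm_B-(\rho d-d+2)m_B^2+\textstyle\sum2m_i(m_B-m_i)\\
&\leqslant4\rho n^2-2dnm_B-(\rho d-d+2-\delta/2)m_B^2 .
\end{aligned}
\end{equation}

For a line $L$ the system $|N|=|-K_{Z_L}|$ defines an elliptic fibration $Z_L\to\PP^2$. Birational self-maps of $Z_L$ over $\PP^2$ are isomorphisms in codimension one \cite[Theorem 3.52]{KM}. The last exceptional quadric over each singular point on $L$ is a rational section, since it is mapped to $\PP^2$ by projection from one of its smooth points.\medskip

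{\bf 1.2. Change of the degree.} For a centre $c$ let ${\cal D}_c$ be the set of valuations consisting of $E_c$ and all prime divisors on $V$.

{\bf Proposition 1.1.} {\it The involution $\tau_c$ permutes ${\cal D}_c$ and is not biregular. There is an integer $d_c>0$ such that for every mobile system $\Sigma$}
$$
n[\tau_c\Sigma]=n[\Sigma]+d_c\,\xi_c(\Sigma),\qquad\xi_c(\tau_c\Sigma)=-\xi_c(\Sigma).
$$

{\bf Proof.} We first derive the formulas from the first assertion. The free abelian group on ${\cal D}_c$, modulo principal divisors, is $\ZZ N\oplus\ZZ E_c$ with $N=H-E_c$. The class of $\Sigma$ is $nN+\xi_cE_c$. The map $\tau_c$ preserves the system of hyperplane sections containing $c$, so it fixes $N$. It does not fix the valuation $E_c$: otherwise it would be an isomorphism of $V$ in codimension one, hence biregular. So $\tau_c(E_c)$ is a surface on $V$, of class $d_cN\pm E_c$ with $d_c>0$. The sign is minus because $\tau_c^2=1$, and the formulas follow.

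We now prove the first assertion. Recall that automorphisms of $V$ are linear.

{\it Points.} Suppose that the lines on $V$ through $p$ sweep out a surface. It lies in $\{q_2=q_3=0\}$, so it has degree at most 6 and is a hyperplane section. But a hyperplane section cannot lie in $\{q_2=0\}$. Hence the morphism of degree two from the blow-up of $p$ to $\PP^3$ contracts no divisor, and $\tau_p$ permutes ${\cal D}_p$. If $\tau_p$ were linear, it would be a reflection with centre $p$. Then $F=x_0^2q_2+q_4$ in suitable coordinates, and $p$ would be an Eckardt point.

{\it Lines.} We must check that $\tau_L$ permutes the exceptional divisors of $Z_L$ lying over points. By definition it fixes or interchanges those that are sections. If $\delta_p(L)=2$, there is one more, the first exceptional cone over $p$. It is mapped onto a conic in $\PP^2$. Over the generic point of the conic it is the component of the fibre met by the section $p$, so it is preserved.

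Suppose that $\tau_L$ is linear. It preserves every plane through $L$. So we may assume that $L=\{x_2=x_3=x_4=0\}$ and that $\tau_L$ changes the sign of $x_0$ only, or of $x_0$ and $x_1$. In the first case $F=x_0^2q_2+q_4$, and $L$ contains an Eckardt point. In the second case $F$ has a term linear in $x_2,x_3,x_4$, so it is odd in $(x_0,x_1)$, and $V$ contains the plane $\{x_0=x_1=0\}$. Both cases are impossible.

{\it Conics.} For every $\lambda\in\PP^1$ the section $S_\lambda=\{z=\lambda y\}$ has multiplicity exactly two at $c(\lambda)$, as its plane section $2C$ does. So the fibrewise involution $\tau_C$ is defined at the generic point of each $S_\lambda$ and preserves it.

Let $\widetilde S$ be the minimal resolution of the generic member of the pencil, over $\CC(\lambda)$. It is a K3 surface (see \S2.1), so $\tau_C$ acts on it biregularly. The prime divisors on $V$ other than the $S_\lambda$ correspond to the curves on $\widetilde S$ outside ${\rm div}\,y$. The divisor $E_C$ corresponds to the exceptional curve $e$ over the node $c(\lambda)$, which has coefficient one in ${\rm div}\,y$. The divisor ${\rm div}\,y-e$ is the pull-back of a line under the projection from $c(\lambda)$, so it is invariant. Hence $\tau_C$ permutes ${\cal D}_C$. If $\tau_C$ were linear, it would act on the plane of $C$ as a reflection with centre $c(\lambda)$ for every $\lambda$, which is absurd. Q.E.D.

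The proof shows that only finitely many lines are centres. A conic with $\delta=5$ is determined by its intersection, of length 5, with the singular scheme of $V$. This scheme is finite and curvilinear, so it has finitely many subschemes. Therefore the set of centres is finite.\medskip

{\bf 1.3. Three sections.} Suppose that $\delta(L)\geqslant2$ and $\delta_p(L)\leqslant1$ for all $p$. Let $a,b,c$ be, in any order, the three singular points on $L$ if $\delta(L)=3$, or the two singular points and $L$ itself if $\delta(L)=2$. Then $E_a,E_b,E_c$ are sections of $Z_L\to\PP^2$. They are given by the three points in which a residual cubic meets $L$.

{\bf Proposition 1.2.} {\it If $a$ is a centre, then $\tau_a$ transforms $(\xi_a,\xi_b,\xi_c)$ into $(-\xi_a,\ \xi_a+\xi_c,\ \xi_a+\xi_b)$. If all three are centres, then $(\tau_a\tau_b\tau_c)^2=1$.}

{\bf Proof.} On the generic cubic $\tau_a$ is $x\mapsto E_b+E_c-x$. A product of three reflections of an elliptic curve is a reflection, which gives the relation.

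Divide ${\rm Cl}\,Z_L$ by $N$ and, if $\delta(L)=3$, by the vertical divisor $E_L$, which is invariant by Proposition 1.1. The quotient has basis $E_a,E_b,E_c$, and $\Sigma$ has coordinates $(\xi_a,\xi_b,\xi_c)$. The map $\tau_a$ interchanges $E_b$ and $E_c$. By Proposition 1.1 it sends $E_a$ to $-E_a+\beta E_b+\gamma E_c$ for some $\beta,\gamma$. From $\tau_a^2=1$ we get $\beta=\gamma$, and the degree on a fibre gives $\beta=1$. Q.E.D.

\section{Plane sections}

Here we set up the test used in \S\S3--5.\medskip

{\bf 2.1. Singularities of a general section.} Fix a plane $P=\{y=z=0\}$. Let $C$ be the plane quartic $V\cap P$, taken with multiplicities, and let $S=V\cap\{z=\lambda y\}$ with $\lambda$ general. Then $C={\rm div}\,y$ on $S$, and $S$ is smooth outside $C$.

Along a component $B$ of $C$ of multiplicity $h\geqslant2$, the form $dF$ is a combination of $dy$ and $dz$. So $S$ has $3\deg B-\delta(B)$ singular points on $B$ that vary with $\lambda$. We call them {\it moving points}. At such a point $S$ is $\{uy=t^h\}$ and $B=\{y=t=0\}$.

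The other singular points of $S$ are the points of $P\cap\Sing V$. There the restriction of $q_2$ to the hyperplane has rank at least two, because a pencil of lines cannot consist of tangents to a smooth conic.

Thus every singular point $q\in S$ has the form $uv=t^r$. Let $R_1,\dots,R_{r-1}$ be the exceptional curves over $q$ on the minimal resolution $\widetilde S$, where $(u,v,t)$ have orders $(i,r-i,1)$ along $R_i$. If $r\geqslant3$, we name $u$ and $v$ so that $du$ is not proportional to $dy$ at $q$. Tildes denote strict transforms. A smooth branch of $C$ at $q$ meets exactly one curve $R_j$, and we call $j$ its {\it position}. On normal surfaces we use Mumford's intersection numbers. The symbol $I_q$ denotes intersection multiplicity in $P$.

{\bf Lemma 2.1.} (i) {\it The coefficients of $R_{r-1}$ and $R_1$ in ${\rm div}\,y$ are $1$ and $\mult_qC-1$. Moreover $r=\sum_j j\,(\widetilde C\cdot R_j)$.}

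(ii) {\it The position of a smooth branch $B$ is at most $r/2$. It equals $\delta_q(B)$ if $q\in\Sing V$, and $1$ at a moving point.}

(iii) {\it For distinct smooth branches with positions $j\leqslant j'$,}
$$
(B\cdot B')_q=\frac{j(r-j')}{r}+I_q(B,B')-j\ \geqslant\ \frac12I_q(B,B').
$$

(iv) {\it An ordinary cuspidal branch contributes at most $3$ to the sum in} (i).

{\bf Proof.} By the choice of $u$, the function $y$ has order one along $R_{r-1}$. The equations $({\rm div}\,y)\cdot R_j=0$ and $\mult_qC=\widetilde C\cdot\sum R_j$ now give (i).

At a moving point (ii) is clear. Let $q\in\Sing V$, and let the covector $\omega$ be the leading coefficient of $dF$ along $B$ at $q$. It does not depend on $\lambda$, so its restriction to our hyperplane is non-zero. Computing $d(uv-t^r)$ along $B$, we find $\delta_q(B)=\min(j,r-j)$. We also find that $\omega$ restricts to a multiple of $dv$ if $j<r/2$, and of $du$ if $j>r/2$.

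Suppose that $j>r/2$. Then $\omega\notin\langle dy,dz\rangle$, and $q_2$ vanishes on the plane $\{\omega=z-\lambda y=0\}$ for general $\lambda$. These planes sweep out the hyperplane $\{\omega=0\}$, a contradiction. This proves (ii).

In (iii) the first term is an entry of the inverse Cartan matrix of $A_{r-1}$. Exactly $j$ of the points blown up lie on both branches, so $\widetilde B\cdot\widetilde B'=I_q-j$. The inequality follows from $j'\leqslant r/2$.

In (iv) the contribution is at most the order of $u$ on the branch. The curve $\{u|_P=0\}$ is smooth, so this order is at most 3. Q.E.D.

When all branches are smooth, (i) says that $r$ is the sum of their positions, counted with multiplicities. For example, suppose that the only components through $q\in\Sing V$ are a reduced line $L$ and a line $\ell$ of multiplicity $h$. At least one of them has position 1, and
\begin{equation}\label{lines}
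\begin{aligned}
L\cdot\ell&=h/(h+j),\quad j\leqslant h,&&\mbox{if }\delta_q(L)=j,\ \delta_q(\ell)=1;\\
L\cdot\ell&=3/5&&\mbox{if }\delta_q(L)=1,\ \delta_q(\ell)=h=2 .
\end{aligned}
\end{equation}
Two lines of $C$ that meet at a smooth point of $V$ have intersection number 1.\medskip

{\bf 2.2. The test.} Let $\bar S\to S$ be a birational morphism from a normal projective surface. Suppose that the pull-back of $C$ is written as $G+\sum h_iC_i$, where $G$ is effective and the $C_i$ are strict transforms of components of $C$. Put
$$
\eps_i=h_i(G\cdot C_i-\deg C_i),\qquad\gamma_{ij}=h_ih_j\,C_i\cdot C_j\quad(i\ne j).
$$
Since $G+\sum h_iC_i\sim H$, we have
\begin{equation}\label{form}
-\Bigl(\sum x_ih_iC_i\Bigr)^2=\sum\eps_ix_i^2+\sum_{i<j}\gamma_{ij}(x_i-x_j)^2 .
\end{equation}
We say that $G$ {\it passes the test} if this form is non-negative. This is so if all $\eps_i\geqslant0$. Write $\alpha*\beta=\alpha\beta/(\alpha+\beta)$, with $0*0=0$. Minimizing over the $x_i$ with $i\neq0$, we see that $G$ also passes the test if
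\begin{equation}\label{star}
\eps_i\geqslant0\ \mbox{ for }i\neq0\qquad\mbox{and}\qquad\eps_0+\sum_{i\neq0}\eps_i*\gamma_{0i}\geqslant0 .
\end{equation}
We say that $\Sigma$ {\it dominates} $G$ if the pull-back of $D|_S$ is at least $n'G$ for some $n'>n$.

{\bf Lemma 2.2.} {\it If $G$ passes the test, then no mobile system dominates $G$.}

{\bf Proof.} Otherwise $n'\sum h_iC_i\equiv(D|_{\bar S}-n'G)+(n'-n)H$ is big. The components of a big divisor cannot span a negative semi-definite subspace. Q.E.D.

{\bf Lemma 2.3.} {\it Let $p,q$ be singular points of a hyperplane section of $V$. If the line $pq$ is not on $V$, then $m_p+m_q\leqslant2n$.}

{\bf Proof.} A general plane through $p$ and $q$ in the hyperplane cuts out a quartic curve. It is singular at both points and has no component in $D$. Hence $4n\geqslant2m_p+2m_q$. Q.E.D.

\section{Maximal points and curves}

The aim of this section is the following statement.

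{\bf Proposition 3.1.} {\it A maximal singular point or curve is a centre.}

The self-intersection of $\Sigma$ has degree $4n^2$, so the maximal curves have total degree at most 3.\medskip

{\bf 3.1. Points and lines.} At an Eckardt point $p$ we can write $F=x_0^2q_2+q_4$. The lines through $p$ sweep out the surface $\{q_2=q_4=0\}$, so $m_p\leqslant n$.

Let $L$ be a line that is not a centre. We find infinitely many planes through $L$, each containing a curve on $V$ that meets $L$ only at finitely many smooth points of $V$. Intersecting a general such curve with $D$ gives $m_L\leqslant n$.

If $\delta(L)=0$, take the residual cubics.

If $\delta(L)=3$, some hyperplane is tangent to $V$ along $L$. A general plane through $L$ in this hyperplane cuts out $2L$ and a conic. The conic misses the singular points on $L$, since their quadratic forms do not vanish on the hyperplane.

Finally, let $L$ pass through an Eckardt point $p$. In coordinates $(x_0:t)$ on $L$ we have $dF|_L=x_0^2t\,\omega+t^3\omega'$ with constant covectors $\omega,\omega'$. So $\delta(L)$ is 1 or 3, and we may assume that it is 1. Take the plane spanned by $L$ and a general line $\ell\subset V$ through $p$. The form $q_2$ does not vanish on it, because the curve $\{q_2=q_4=0\}\subset\PP^3$ contains no line. So this plane cuts out $L$, $\ell$ and a conic that misses $p$.\medskip

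{\bf 3.2. Plane curves.} Let $\Gamma$ be a maximal conic or plane cubic, and let $P$ be its plane. If $\Gamma$ is a reduced component of $C$, take $\bar S=S$ and $G=\Gamma$, which $\Sigma$ dominates. Lemma 2.1(iii) gives $\eps_i\geqslant0$, unless $\Gamma$ is a cubic and the residual line $L$ passes through its cusp. In that case
$$
\Gamma\cdot L=1-L^2=3-\sum j(r-j)/r ,
$$
where the sum is over the singular points of $S$ on $L$, and $j$ is the position of $L$. At the cusp $j\leqslant r-j\leqslant3$, so the term is at most $3/2$. There is at most one other term, and it equals $1/2$. So $G$ always passes the test, contrary to Lemma 2.2.

Now let $C=2\Gamma$ with $\Gamma=\{Q=y=z=0\}$. If $\delta(\Gamma)\leqslant4$, apply Lemma 2.3 to two moving points. If $\delta(\Gamma)=6$, some hyperplane section, say $\{y=0\}$, is singular along $\Gamma$. Its equation is $Q^2+zQl+z^2q=0$, so $Q/z$ is regular on its normalization. There the equation of $D$, a section of $\OO(n)$, is divisible by $z^{m_\Gamma}$. Hence $m_\Gamma\leqslant n$. Only $\delta(\Gamma)=5$ remains, and then $\Gamma$ is a centre.\medskip

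{\bf 3.3. Twisted cubics.} This case was treated in \cite{Me}, where the quadric cone used below appears. We give a short proof. Let $B$ be a maximal twisted cubic, lying on the hyperplane section $S=\{s=0\}$. If $S$ is singular along $B$, it is swept out by secant or tangent lines of $B$, and $n\geqslant2m_B$. So $dF$ is non-zero on the first summand of
$$
N_{B/\PP^4}=N_{B/\PP^3}\oplus\OO_{\PP^1}(3),\qquad N_{B/\PP^3}=\OO_{\PP^1}(5)^{2}.
$$
As $dF$ takes values in $\OO_{\PP^1}(12)$, we get $\delta(B)\leqslant7$. By (\ref{self}) with $\rho=2$, we have $\delta(B)=7$. Thus $dF=\varphi\,\omega$, where $\deg\varphi=7$ and $\omega$ is nowhere zero on $N_{B/\PP^3}$.

The quadrics through $B$ give a 7-dimensional subspace of the 8-dimensional space $H^0(N^*_{B/\PP^4}(2H))$. Hence some quadric $K$ through $B$ satisfies $dK=u\,\omega$, with $u\neq0$ a linear form on $\PP^1$. Then $\{K=s=0\}$ is the cone over $B$ with vertex at the zero of $u$. It cuts out $2B+\Gamma$ on $V$, where $\Gamma$ is a smooth conic or a sum of two generators.

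Near a point of $B$ choose generators $a,s,b$ of the ideal of $B$ in $\PP^4$ with $db=\omega$, and give them weights $1,1,2$. The initial form of $F$ is $\varphi b+g(a,s)$, with coefficients in $\OO_B$. The quadratic form $g$ is non-zero at each zero of $\varphi$, since $q_2$ is not divisible by $db$. So the initial form is irreducible. Hence the weighted blow-ups glue to the blow-up $Y\to V$ of the symbolic powers of the ideal of $B$, and its exceptional divisor $E=E_B$ is ${\mathbb Q}$-Cartier.

Let $T\subset Y$ be the strict transform of $\{K=\lambda s^2\}$ with $\lambda$ general, and let $S_Y\sim H-E$ be that of $S$. Modulo $s$ the initial form of $K$ is $ub+\kappa a^2$, where $\kappa\neq0$ at the vertex of the cone. So $S_Y\cap T$ contains no curve lying over a point of $B$. It contains no curve dominating $B$ either, since $B$ is not a component of $\Gamma$. Thus $S_Y|_T$ is supported on the strict transform of $\Gamma$.

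A branch through a point of $B$ meets $E$ with multiplicity $\min(\ord a,\ord s,\frac12\ord b)$. A generator $\ell$ meets $B$ in a scheme of length two, so $E\cdot\ell\geqslant1$. A smooth conic $\Gamma$ meets $B$ in a scheme of length three away from the vertex, where we can take $b=K$; so $E\cdot\Gamma=3$. Hence $S_Y|_T$ has non-positive degree on each of its components, and it is not big. But $m_BS_Y\equiv D_Y+(m_B-n)H$ is big on $T$. This contradiction proves Proposition 3.1.

\section{Relations}

This section contains the proof of Theorem 0.1.\medskip

{\bf 4.1. Two maximal centres.}

{\bf Proposition 4.1.} {\it If two distinct centres are maximal for the same system $\Sigma$, then they belong to a triple.}

{\bf Proof.} By Lemma 2.3, two maximal points span a line on $V$. So consider first two points on a line $L\subset V$, or a line $L$ and a point on it.

If $L$ is as in \S1.3, call the two centres $a,b$. Then $\xi_c(\tau_a\Sigma)=\xi_a+\xi_b<0$. By Proposition 3.1 $c$ is a centre, and $\{a,b,c\}$ is a triple.

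If $\delta(L)=\delta_p(L)=1$, a general residual cubic gives $3n\geqslant m_p+2m_L$, a contradiction.

If $\delta_p(L)=2$, take a general plane through $L$ in the tangent cone at $p$. The residual cubic is singular at $p$ and meets $L$ in one more point $q$. So $3n\geqslant2m_p+m_q$. Here $q$ is the second singular point on $L$ if there is one, and otherwise $m_q\geqslant m_L$. This is again a contradiction.

It remains to exclude all other pairs. For a maximal line $L$, inequality (\ref{self}) gives $M^2N<n^2$. So every other maximal curve has degree zero with respect to $N$, that is, it is coplanar with $L$. This excludes two skew lines. It also excludes a line and a conic $C$, whose plane cuts out $2C$. Two conics have total degree 4, which is too large.

Let a conic $C$ and a point $p$ be maximal. If $p\in C$, apply Lemma 2.3 to $p$ and the moving point on $C$. If $p\notin C$, intersect the self-intersection of $\Sigma$ with a general hyperplane through $p$. This gives $4n^2\geqslant2m_p^2+2m_C^2$, a contradiction.\medskip

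{\bf 4.2. Centres that span a plane.} We are left with two lines, or a line and a point outside it, spanning a plane $P$. We use the notation of \S2. If the centres are two reduced components $L,L'$ of $C$, then $G=L+L'$ has all $\eps_i\geqslant0$ by Lemma 2.1(iii), contrary to Lemma 2.2.

Otherwise, replace each of the two centres that is a multiple line of $C$ by a moving point on it. Such a point exists because $\delta\leqslant2$. If we obtain two points, Lemma 2.3 gives a contradiction. So we may assume the following: $L$ is a maximal reduced component of $C$ with $\delta(L)\leqslant2$, and $p\notin L$ is a singular point of $S$ with $m_p>n$. We find a divisor $G$ that is dominated by $\Sigma$ and passes the test.

{\it The case $\mult_pC=2$.} Let $\bar S$ be the blow-up of $p$, and let $G$ be $L$ plus the exceptional divisor. Then $G\cdot C_i\geqslant\frac12\deg C_i+\mult_pC_i$, so $\eps_i\geqslant0$ for the components through $p$. If a component $C_0\ne L$ misses $p$, all components are lines. Then $\eps_0\geqslant-\frac12$, and $\eps_i,\gamma_{0i}\geqslant h_i/2$ for the lines through $p$, where $\sum h_i=2$. So (\ref{star}) holds.

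{\it The case $\mult_pC=3$.} Now $C-L$ consists of three lines through $p$. Let $\bar S$ extract only the curve $R=R_{r-1}$ over $p$, and put $G=L+R$. On $\bar S$ a line of position $j$ meets $R$ with multiplicity $j/(r-1)$. It meets another line of position 1 with multiplicity $(r-1-j)/(r-1)$. If all positions are 1, then $r=3$ and all $\eps_i\geqslant0$.

Otherwise one line $\ell$, of multiplicity $h$, has position $j\in\{2,3\}$, and $r=hj+3-h$. Let $j'=\delta_q(L)$, where $q=\ell\cap L$. Since $\delta(\ell)\leqslant3$, the inequality $j'>0$ forces $j=2$ and $\delta_q(\ell)=1$. By (\ref{lines}), $\ell\cdot L=h/(h+j')$ and $j'\leqslant\min(h,2)$.

Let $h=3$. Then $\eps_\ell/3=j/(3j-1)+3/(3+j')-1\geqslant0$.

Let $h=2$, and let $C_0$ be the other line through $p$. Then
$$
\eps_\ell=\frac{2-j'}{2+j'},\qquad\gamma_{0\ell}=1,\qquad\eps_0=\frac1{2j}+C_0\cdot L-1 .
$$
If $\eps_0<0$, the point $C_0\cap L$ is singular, so $C_0\cdot L=\frac12$ and $j'\leqslant1$. For $j'=0$ we have $\eps_0\geqslant-\frac13$ and $1*1=\frac12$. For $j'=1$ we have $\eps_0=-\frac14$ and $\frac13*1=\frac14$. So (\ref{star}) holds.

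Let $h=1$. Then $j=2$ and $r=4$ by Lemma 2.1(ii). We have $\eps_\ell=\frac23$ if $j'=0$ and $\eps_\ell=\frac16$ if $j'=1$. There are two possibilities.

(a) The rest is a double line $C_0$. Then $\gamma_{0\ell}=\frac23$ and $\eps_0=2C_0\cdot L-\frac43$. If $L$ has position 2 at $C_0\cap L$, then $j'=0$, $\eps_0=-\frac13$ and $\frac23*\frac23=\frac13$. Otherwise $C_0\cdot L\geqslant\frac35$, so $\eps_0\geqslant-\frac2{15}$, and $\frac16*\frac23=\frac2{15}$. So (\ref{star}) holds.

(b) The rest consists of two lines $C_1,C_2$. Then $\gamma_{12}=\frac23$ and $\gamma_{i\ell}=\frac13$. We have $\eps_i=-\frac16$ if $C_i\cap L$ is singular, and $\eps_i=\frac13$ otherwise. If only one $\eps_i$ is negative, (\ref{star}) holds because $\frac13*\frac23>\frac16$. If both are negative, then $j'=0$, and the form (\ref{form}) is at least $\frac16\sum_{i}(2x_\ell-x_i)^2$.

In every case Lemma 2.2 gives a contradiction. Proposition 4.1 is proved.\medskip

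{\bf 4.3. Proof of Theorem 0.1.} Let $\widehat B$ be the abstract group with the presentation in the theorem. It maps onto $B(V)$ by Proposition 1.2.

{\bf Lemma 4.1.} {\it Suppose that $\xi_c(\Sigma_0)>0$ for all centres, and let $w\in\widehat B$, $w\neq1$. Then $n[w\Sigma_0]>n[\Sigma_0]$, and $\xi_c(w\Sigma_0)\leqslant0$ for some centre $c$.}

{\bf Proof.} A word representing $w$ gives a sequence of systems $\Sigma_0,\Sigma_1,\dots,w\Sigma_0$ of degrees $n_i$. Suppose that $n_{i-1}\leqslant n_i>n_{i+1}$ for some $i$. Write $\Sigma=\Sigma_i$, $\Sigma_{i-1}=\tau_a\Sigma$ and $\Sigma_{i+1}=\tau_b\Sigma$. If $a=b$, cancel the two letters.

Let $a\neq b$. By Proposition 1.1, $\xi_a\leqslant0$ and $\xi_b<0$. Both centres are maximal for the system $l\Sigma+\tau_a|H|$ with $l$ large, so they belong to a triple $\{a,b,c\}$. Using $\tau_b\tau_c\tau_a=\tau_a\tau_c\tau_b$, replace $\Sigma$ in the sequence by the three systems
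$$
\tau_c\tau_a\Sigma,\qquad\tau_b\tau_c\tau_a\Sigma,\qquad\tau_c\tau_b\Sigma .
$$
By Propositions 1.1 and 1.2, their degrees differ from $n_i$ by
$$
d_a\xi_a+d_c(\xi_a+\xi_b),\quad d_a\xi_a+d_c(\xi_a+\xi_b)+d_b\xi_b,\quad d_b\xi_b+d_c(\xi_a+\xi_b).
$$
These three numbers are negative.

Each operation deletes terms, or replaces a positive integer by finitely many smaller ones, so the process stops. In the final word $n_1>n_0$, and therefore the degrees never decrease. The last letter $\tau_c$ then satisfies $\xi_c(w\Sigma_0)\leqslant0$. Q.E.D.

Take $\Sigma_0=|H|$. The lemma shows that no element $w\neq1$ of $\widehat B$ acts biregularly on $V$. This proves Theorem 0.1.

\section{Infinitely near maximal singularities}

We now assume $(*)$ and prove Theorem 0.2. The main step is the following.

{\bf Proposition 5.1.} {\it If $\Sigma$ has a maximal singularity, then some singular point or curve is maximal.}\medskip

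{\bf 5.1. Weighted blow-ups.} Assume the contrary. By \cite[(2.10)]{Co} there is a terminal extremal divisorial contraction $Y\to V$ whose exceptional divisor $E$ is a maximal singularity. Its image is a point $o$, as no curve is maximal. This point is singular by the $4n^2$-inequality \cite[Chapter 2]{P4}.

By Kawakita's theorem \cite[Theorem 1.1]{Ka}, in suitable coordinates (\ref{normal}) the contraction is the weighted blow-up with one of the following systems of weights of $(x',y',z',t')$:
\begin{itemize}
\item $(s,2a-s,a,1)$, where $s\leqslant a\leqslant(k+1)/2$ and $s,a$ are coprime. The discrepancy is $a$, and $E^3=2/(s(2a-s))$.
\item $(1,5,3,2)$, where $k=2$. The discrepancy is $a=4$, and $E^3=1/5$.
\end{itemize}
Put $e=\ord_E\Sigma>an$. Since $o$ is not maximal, $a\geqslant2$.

Choose affine coordinates $x,y,z,t$ equal to the linear parts of $x',y',z',t'$. Then $q_2=xy+z^2$, and the vertex line is the $t$-axis. We apply \S2 to $P=\{y=z=0\}$ and write $f=F|_P$.

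If $H-\theta E$ is nef, then $4n^2\geqslant\theta e^2E^3$. The class $H-E$ is nef, which excludes $s=1$, $a\geqslant4$. If $s\geqslant2$, then $k\geqslant5$, so the vertex line is not on $V$. As $x,y,z$ have order at least 2 along $E$, the class $H-2E$ is nef, and this case is excluded too. The weights $(1,3,2,1)$, $(1,5,3,2)$ and $(1,5,3,1)$ remain.

Intersecting $H-E$ with the strict transforms of $D$ and of $\{y=0\}$, we also get
\begin{equation}\label{ordy}
a\,E^3\ord_Ey<4 .
\end{equation}
We shall use the following comparison. Let $v$ be a valuation on $V$ or on $S$ centred at $o$. If its values on $x',y',z',t'$ are at least $\theta$ times their weights, then $v(D)\geqslant\theta e$. The value $v(y')$ is always estimated from (\ref{normal}).

{\bf Lemma 5.1.} {\it Write the homogeneous coordinate ring of $V$ as $\CC[x_0,u_1,\dots,u_l]/(F_1,\dots,F_c)$, where the forms $u_i$ vanish at $o$ and $u_1=y$. Give $x_0$ weight $0$ and the $u_i$ positive weights. Suppose that $x_0$ and the lowest weight parts $F_j^0$ form a regular sequence, and that the $F^0_j|_{x_0=1}$ generate a prime ideal.

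Then the weights define a valuation $v$ centred at $o$, and the initial form of $D$ is represented by a form of degree $n$ and weight $v(D)$. If the weight of $u_i$ is at most $\theta\deg u_i$ for all $i\geqslant2$, then $v(D)\leqslant\theta n$.}

{\bf Proof.} The $F_j^0$ generate the initial ideal. Its quotient ring is a domain, because $x_0$ is not a zero divisor and the localization at $x_0$ is a domain. So the largest weight of a representative of a form is a valuation. If $v(D)>\theta n$, then every monomial of such a representative contains $y$, contrary to the mobility of $\Sigma$. Q.E.D.\medskip

{\bf 5.2. The weights $(1,3,2,1)$.} We prove that $e\leqslant2n$ for every mobile system. Since $k\geqslant3$, we have
$$
f=x_0\,x\,Q(x,t)+f_4(x,t),\qquad\deg Q=2 .
$$
Let $Q=0$. Give $(x,y,z,t)$ the weights $(1,3,2,1)$. Then
\begin{equation}\label{F0}
F^0=x_0^2(xy+z^2)+x_0z\,b(x,t)+f_4(x,t),\qquad f_4\neq0 .
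\end{equation}
The comparison and Lemma 5.1 give $e\leqslant v(D)\leqslant2n$.

Let $Q\neq0$. Then $\mult_oC=3$. Along the curve $R_1$ over $o$, the functions $x,t$ have order 1 and $y,z$ have order 2. So $\ord_{R_1}D\geqslant e$. Let $\bar S$ extract only $R_1$. It is enough to show that $G=2R_1$ passes the test.

The curve $C$ consists of the vertex line $\ell$ with multiplicity $h\geqslant0$, other lines $C_i$ through $o$ of total multiplicity $h'$, and a reduced irreducible curve $C_0$ of degree $4-h-h'$. If $h>0$, then $k\leqslant4$ by $(*)$. In that case all positions at $o$ are at most 2, and $\ell$ has position 2. On $\bar S$ we have $R_1^2=-r/(r-1)$, and a branch of position $j$ meets $R_1$ with multiplicity $(r-j)/(r-1)$. The sum of all the $\eps$ is $-G^2-4$. Hence
$$
\eps_i=h_i,\qquad\eps_\ell=\frac{h(r-3)}{r-1},\qquad\eps_0=\frac{4+2h}{r-1}-h-h' .
$$
If $C_0$ is a conic of position 2, it is transversal at $o$ to each line $C_i$ and meets it again. Then $\gamma_{0i}\geqslant h_i/2$ and $\eps_i*\gamma_{0i}\geqslant h_i/3$.

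{\it The case $h=0$.} With weights $(2,2,1)$ for $(x,y,t)$, the equation of $S$ begins with
$$
xy+\lambda^2y^2+t^2\bigl(\alpha_1x+(\alpha_2+\lambda\alpha_3)y\bigr)+\alpha_4t^4,\qquad\alpha_4\neq0 .
$$
Its discriminant $\alpha_4-\alpha_1(\alpha_2+\lambda\alpha_3)+\lambda^2\alpha_1^2$ is non-zero for general $\lambda$, so $r=4$. Thus $\eps_0=\frac43-h'$. By Lemma 2.1(i), $h'\leqslant2$, and for $h'=2$ the conic $C_0$ has position 2. So (\ref{star}) holds.

{\it The case $h>0$, $\deg C_0\geqslant2$.} If $C_0$ is a cubic, then $r\leqslant5$ by Lemma 2.1, and $\eps_0>0$. If $C_0$ is a conic of position 1, then $r=3+h$ and $\eps_0=0$. If it is a conic of position 2, then $r=4+h$ and $\gamma_{0\ell}\geqslant h(r-2)/(r-1)$. For $h=1$ and $h=2$, condition (\ref{star}) follows from
$$
-\tfrac12+\tfrac13+\tfrac12*\tfrac34>0\qquad\mbox{and}\qquad-\tfrac25+\tfrac65*\tfrac85>0 .
$$

{\it The case $h>0$, $\deg C_0=1$.} Now $r=3+h$ and $\eps_0=-1$. The line $C_0$ meets $\ell$ away from $o$, so $\delta(C_0)\leqslant1$ by $(*)$. Formulas (\ref{lines}) give the following lower bounds for the terms $\eps*\gamma$ in (\ref{star}), according to whether a line meets $C_0$ at a smooth or a singular point of $V$:
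$$
\begin{array}{l|ccccc}
\mbox{component}&C_i&2C_i&\ell&2\ell&3\ell\\ \hline
\eps&1&2&1/3&1&9/5\\
\mbox{smooth point}&1/2&1&1/4&2/3&9/8\\
\mbox{singular point}&1/3&3/4&1/5&4/7&1
\end{array}
$$
The multiplicities add up to 3, and the last row is used at most once. So the sum is always at least 1, and $G$ passes the test.\medskip

{\bf 5.3. The weights $(1,5,3,2)$.} Here $y,z,t$ have order at least 2 along $E$. The class $H-\frac54E$ is not nef, since $\frac54e^2E^3>4n^2$. So the line $\ell=\{y=z=t=0\}$ lies on $V$, and $E\cdot\ell>\frac45$. Hence $z'$ has order at least 3 on $\ell$. In other words $z'$ contains no term $x^2$, and $\ord_Ez\geqslant3$.

The surface $S$ has $r=3$ at $o$. Blow up the point $\widetilde\ell\cap R_1$ on $\widetilde S$, and let $R$ be the new curve. Along $R$ the functions $x,t$ have orders 1 and 2, and $y,z$ have order at least 3. So $\ord_RD\geqslant e>4n$.

Suppose that $\ell$ is a reduced component of $C$. Its strict transform is a $(-3)$-curve meeting $R$. Intersecting it with the mobile part of $\Sigma|_S$, we get $n+3m_\ell-e\geqslant0$. Thus $\ell$ is maximal, contrary to our assumption.

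So, after rescaling $t$, we have $f=t^2\bigl(x_0(\alpha x+t)+f_2(x,t)\bigr)$.

Let $\alpha\neq0$. Then $\ell$ is a double line and $\ord_Ry=4$. Let $\bar S$ extract only $R$, and put $G=4R$. The contracted curves $R_1,R_2$ have squares $-3,-2$. Hence $G\cdot\ell=4$, and $G$ meets the third branch of $C$ at $o$ with multiplicity $\frac85$. So $\eps_\ell=6$. If the residual conic is irreducible, it has $\eps_0=-\frac25$, and $6*1>\frac25$. Otherwise it consists of a line through $o$ with $\eps=\frac35$ and a line with $\eps_0=-1$, and $6*1+\frac35*\frac12>1$. So $G$ passes the test, a contradiction.

Let $\alpha=0$, and let $\kappa$ be the coefficient of $x^2z$ in $q_3$. If $\kappa=0$, the equation $F=0$ gives $\ord_Ey\geqslant5$, contrary to (\ref{ordy}). So $\kappa\neq0$.

Give $(x,y,z,t)$ the weights $(1,3,2,\frac43)$. Then $q_3^0=t^3+\kappa x^2z$ is irreducible of weight 4. If $q_3^0$ divides $q_4^0$, a substitution $x_0\mapsto x_0+l(x,y,z,t)$ raises the weight of $q_4$. So we may assume that they are coprime.

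The weight of $q_4$ exceeds 4, since $\ell\subset V$. It is at most 7. Otherwise $q_4\in(y,z)^2$, and $dF=t^3dx_0$ along the line $\{x_0=y=z=0\}\subset V$. This would be the vertex line of a point of type $A_k$ with $k\geqslant5$, contrary to $(*)$.

Introduce a variable $w$ of degree 3, with the same weight as $q_4$. Apply Lemma 5.1 to the equations
$$
x_0q_2+q_3-w=0,\qquad x_0w+q_4=0 .
$$
It gives $v(D)\leqslant\frac73n$. The comparison gives $v(D)\geqslant\frac35e>\frac{12}5n$, a contradiction.\medskip

{\bf 5.4. The weights $(1,5,3,1)$.} Here $k\geqslant5$, so the vertex line is not on $V$. In the notation of \S5.2, $f_4(0,1)\neq0$. Let $g$ be the order of $D$ for the weights $(1,3,2,1)$ of the same coordinates $x',y',z',t'$. By the comparison and \S5.2,
$$
\tfrac95n<g\leqslant2n .
$$
The quadratic part of $y'|_P$ is $Q$. Let $\beta(x,t)$ be the quadratic part of $z'|_P$.

{\it The case $Q\neq0$, $\beta\notin\CC Q$.} Take $\bar S$ as in \S5.2, with $r=4$. Put $\eta=2n-\ord_{R_1}D$; then $0\leqslant\eta<n/5$. The mobile part $M$ of $\Sigma|_{\bar S}$ has class $\eta R_1+\Delta$, where $\Delta$ is supported on the components of $C$. We proved in \S5.2 that $\Delta^2\leqslant0$. Since $M\cdot R_1\leqslant\frac43(2n-\eta)$,
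$$
M^2=\Delta^2+2\eta\,M\cdot R_1+\tfrac43\eta^2\leqslant\tfrac{16}3\eta n .
$$
The curve $R_1$ has coordinates $(x:t)$, and the leading term of $z'$ along it is $\beta-\lambda Q$. This form has a root that varies with $\lambda$. Blow up this point of $R_1$. Along the new curve $x'$ has order 1 and $z'$ has order at least 3, so $D$ has order at least $e>3n$. Hence $M$ has a base point of multiplicity greater than $n+\eta$. But $(n+\eta)^2>\frac{16}3\eta n$ for $0\leqslant\eta<n/5$, a contradiction.

{\it The case $Q\neq0$, $\beta=\kappa Q$.} The form $Q$ is not divisible by $x$. Otherwise $x',y',z'$ would have orders at least $2,3,3$ on the $t$-axis, whereas $F$ has order 4 there.

Let $\bar S$ be the normalization of the strict transform $S_Y\sim H-2E$. This surface meets $E$ in $\{Q(x',t')=0\}$. The initial form of $z-\kappa y$ is $z'$ plus a cubic in $x',t'$, and it vanishes on no component of this curve. So the pull-back of $C$ is its strict transform plus $G=3E|_{\bar S}$, and $\Sigma$ dominates $G$.

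We have $-G^2=18E^3=\frac{36}5$. On a line $C_i$ through $o$ we have $Q=0$. So $z'$ and $y'$ have orders at least 3 and 5 on it, and $E\cdot C_i=1$. Thus $\eps_i=2h_i$ and $\eps_0=\frac{16}5-2h'$. As in \S5.2, $h'\leqslant2$, and $\gamma_{0i}\geqslant h_i/2$ if $h'=2$. Since $2*\frac12=\frac25$, condition (\ref{star}) holds, a contradiction.

{\it The case $Q=0$.} The weights $(1,3,2,1)$ define the same valuation in the primed and the unprimed coordinates. By (\ref{F0}) its graded ring is
$$
A=\CC[x,y,z,t]/(xy+z^2+bz+f_4)=\CC[x,\bar y,\bar z,t]/(x\bar y+\bar z^2),
$$
where $\bar y$ and $\bar z=z+\beta$ are the initial forms of $y'$ and $z'$. The ring $A$ is normal, and the divisor of $\bar y$ is twice the prime ${\mathfrak p}=(\bar y,\bar z)$. We have $y\notin{\mathfrak p}$: otherwise $\ord_Ey\geqslant4$, contrary to (\ref{ordy}).

Replace $D$ by $2D$, doubling $n$, $g$ and $e$. The initial form $\Phi\in A$ of $D$ is then a square of weight $g$. Let $\nu$ be its order along $\mathfrak p$. The expansion of $D$ in monomials of degree at most one in $z'$ computes both $g$ and $e$, and it shows that
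$$
\nu\geqslant e-g>3n-g .
$$
Write $\Phi=y^\kappa\Phi'$ with $\kappa$ maximal. Then $\Phi'=\bar y^{\nu/2}\Phi''$, where $\Phi''$ has weight $g-3\kappa-\frac32\nu\geqslant0$.

The elements $x_0,y$ form a regular sequence modulo $F^0$. So Lemma 5.1 shows that $\Phi'$ is represented by a form of degree $n-\kappa$. Comparing degree and weight, we see that on the curve
$$
\Theta=\{y=0\}=\{z^2+bz+f_4=0\}\subset\PP(1,1,2)
$$
the element $\Phi'$ is divisible by $z^{g-n-2\kappa}$. Since $\Phi$ is a square, $\Phi'$ is not identically zero on some component of $\Theta$, even if $\Theta$ is non-reduced. Also, $x$ and $z$ have no common zero on $\Theta$.

Suppose that $\Theta$ is reducible or non-reduced. Then that component is $\{z=\rho(x,t)\}\cong\PP^1$. On it the polynomial $\bar y=-(\rho+\beta)^2/x$ vanishes at $x=0$. Counting the zeros of $\Phi'$, we get
$$
2(g-n-2\kappa)+\nu/2\leqslant g-3\kappa .
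$$
Together with $3\nu\leqslant2g-6\kappa$ this gives $\nu\leqslant2n-\frac23g$. So $g>3n$, a contradiction.

Suppose that $\Theta$ is reduced and irreducible. On its normalization a form of weight $d$ has $2d$ zeros. Thus $z$ has four zeros and $\bar y$ has six, and at some point $\ord z>i:=\frac12\ord\bar y$. At this point $x\neq0$, so $i=\ord\bar z=\ord\beta$. A binary quadratic form has order 0, 1, 2 or 4 at a point of a double cover of $\PP^1$, so $i\leqslant2$. Estimating the order of $\Phi'$ at this point, we get
$$
(i+1)(g-n-2\kappa)\leqslant i\nu+2(g-3\kappa)-3\nu .
$$
With $\nu>3n-g$ this becomes $(4-2i)(2n-g+\kappa)<0$, which is impossible. Proposition 5.1 is proved.\medskip

{\bf 5.5. Proof of Theorem 0.2 and Corollary 0.1.} If $\Sigma$ has a maximal singularity, some centre $c$ is maximal by Propositions 5.1 and 3.1. By Proposition 1.1, $\tau_c$ lowers the degree. After finitely many steps no maximal singularity is left. By the Noether--Fano inequalities \cite[Theorem 4.2]{Co}, every birational map from $V$ to a Mori fibre space is then an element of $B(V)$ followed by an isomorphism. With Theorem 0.1 this proves Theorem 0.2.

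The linear algebraic group $\Aut V$ is finite, since a birationally rigid quartic is not ruled. So $B(V)$ has finite index in $\Bir V$. Without triples it is a free product of finitely many groups of order two. For a triple, the elements $\tau_a\tau_b$ and $\tau_a\tau_c$ commute. By Proposition 1.2 they act on the plane $\xi_a+\xi_b+\xi_c=1$ as independent translations, so they generate $\ZZ^2$. Q.E.D.

\section{Two examples}

It remains to prove Theorem 0.3.\medskip

{\bf 6.1. Five nodes on a conic.} Parametrize the conic $C=\{x_0x_2-x_1^2=y=z=0\}$ by $(u^2:uv:v^2)$. Let $\varphi(u,v)$ be a quintic with distinct roots, and put
$$
F=(x_0x_2-x_1^2)^2+yg_1+zg_2 ,
$$
where $g_1,g_2$ are general cubics that restrict to $u\varphi$ and $v\varphi$ on $C$. By Bertini's theorem $V$ is singular only at the five roots of $\varphi$. They are nodes, because the terms of $F$ quadratic in $y,z$ are general. A quartic with at most eight nodes and no other singularities is factorial \cite{Ch}.

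The conic $C$ is a centre, and conics occur in no triple. By Theorems 0.1 and 0.2 there is a homomorphism $\Bir V\to\ZZ/2$ that is non-trivial on $\tau_C$ and trivial on $\Aut V$ and on the involutions of points and lines. This proves (i). Note also that $C$ is a maximal curve of $\tau_C|H|$, by Proposition 1.1.\medskip

{\bf 6.2. A quartic that violates $(*)$.} Put
$$
F=x_0^2(xy+z^2)+x_0(xQ+yg_1+zg_2)+Q\,(yl_1+zl_2)+g_4 .
$$
Here $Q$ is a quadratic form and $l_1,l_2$ are linear forms in $x,t$, while $g_1,g_2$ are quadrics and $g_4\in(y,z)^2$ is a quartic in $x,y,z,t$. All of them are general.

The plane $P=\{y=z=0\}$ cuts out the lines $L_0=\{x_0=0\}$, $L_1+L_2=\{Q=0\}$ and $L_3=\{x=0\}$. By Bertini's theorem the singular points of $V$ are among the intersection points of these lines. From the equation, $L_0\cap L_3$ is smooth and $p_i=L_0\cap L_i$ is a node for $i=1,2$. The point $o=(1:0:0:0:0)$ is of type $A_3$, with vertex line $L_3$.

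Thus $V$ is resolved by four blow-ups of points. They correspond to the scheme $\{Q=x_0x=y=z=0\}$ of length 4, which is cut out by quadrics. So the system of quadrics through the four points is free and big on the blown-up $\PP^4$. By \cite[Theorem 1.1]{P3} this implies that $V$ is factorial.

Let $\cal P$ be the pencil of hyperplane sections through $P$, and let $\widetilde S$ be the minimal resolution of its generic member, over $\CC(\lambda)$. By factoriality ${\rm Pic}\,\widetilde S$ is generated by nine $(-2)$-curves: the four lines, the curves $e_1,e_2$ over $p_1,p_2$, and the chain $R_1,R_2,R_3$ over $o$. By Lemma 2.1, $L_1$ and $L_2$ meet $R_1$, and $L_3$ meets $R_2$. Hence
$$
3L_0+2(e_1+e_2+L_3)+L_1+L_2+R_2
$$
is a fibre of type $IV^*$ of an elliptic fibration on $\widetilde S$. The curve $R_3$ is a section and $R_1$ is a trisection.

Let $\sigma\in\Bir V$ be the inversion in the fibres, with zero section $R_3$. It interchanges $(L_1,e_1)$ with $(L_2,e_2)$ and preserves $L_0,L_3,R_2,R_3$. The orthogonal projection of $R_1$ to the span of these eight curves is
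$$
\omega=14L_0+9(e_1+e_2)+4(L_1+L_2)+10L_3+6R_2+3R_3 ,
$$
and $(R_1-\omega)^2=-16$. So the nine curves are independent, and $\sigma(R_1-\omega)=\pm(R_1-\omega)$.

With the plus sign $\sigma$ would act non-trivially on $R_1$ and commute with its map of degree 3 to the base, which is impossible. So the sign is minus. The coefficient of $R_1$ in $H={\rm div}\,y$ is 2, and therefore
$$
\sigma^*H=H+4(\omega-R_1).
$$
In particular $\sigma$ is not biregular.

All coefficients of $\sigma^*H$ except that of $R_1$ are positive. Hence $\xi_c(\sigma|H|)>0$ for every centre $c\subset P$. For the other centres $\xi_c({\cal P})=1$. Put $\Sigma_0=|H|+l{\cal P}$ with $l$ large. Then all the $\xi_c$ are positive both for $\Sigma_0$ and for $\sigma\Sigma_0=\sigma|H|+l{\cal P}$.

Suppose that $\sigma=wg$ with $w\in B(V)$ and $g\in\Aut V$. Lemma 4.1, applied to $g\Sigma_0$, gives $w=1$. Then $\sigma$ is biregular, a contradiction. Theorem 0.3 is proved.

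\end{document}
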